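# The decay law for annihilating charges on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random charges ±1 on the line move with velocity equal to the force, interact through the force $r^{-\lambda}$, and annihilate on contact. For every $\lambda>1/2$ we determine the expected density of survivors up to constant factors, uniformly in the system size. It is of order $t^{-1/(1+2\lambda)}$ for $\lambda<2$, $(t\log t)^{-1/5}$ for $\lambda=2$, and $t^{-1/(3+\lambda)}$ for $\lambda>2$. We also prove that the two species segregate. This answers, for $\lambda>1/2$, a question studied by Ispolatov and Krapivsky in 1996. It confirms their predicted law for $\lambda<1$ and disproves it for $\lambda\ge1$.

## 1. Introduction

Consider particles with positions $x_i\in\mathbb R$ and charges $b_i=\pm1$, evolving by
$$\dot x_i=\sum_{j\ne i}b_ib_j\,\frac{\operatorname{sgn}(x_i-x_j)}{|x_i-x_j|^{\lambda}}. \tag{1}$$
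Opposite charges are removed in pairs when they meet. Initially there are $N$ particles, independent and uniform on $[0,N]$. The charges are independent of the positions, and either

* **(I)** they are independent fair signs, or
* **(II)** $N$ is even and exactly half of them are positive.

Let $N_t$ be the number of particles at time $t$. Let $Q_t$ be the number of neighbouring pairs with opposite charges. The problem is to find the decay of the density $\mathbb E N_t/N$.

### Previous results

**Predictions.** Ispolatov and Krapivsky [IK] predicted the density
$$t^{-1/(1+2\lambda)}\ \ (\tfrac12<\lambda<1),\qquad (t\log t)^{-1/3}\ \ (\lambda=1),\qquad t^{-1/(2+\lambda)}\ \ (\lambda>1),$$
with thermal noise, if present, taking over for $\lambda>2$. They also showed that for $\lambda\le1/2$ the typical initial force diverges with $N$. Thus $\lambda>1/2$ is the range in which a size-independent law is expected.

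Rutenberg [R] gave a different scaling theory. In one dimension his force estimates lead to the exponents $1/(1+2\lambda)$ for $\lambda<2$ and $1/(3+\lambda)$ for $\lambda>2$. His method does not determine logarithmic factors, but he too expected one at $\lambda=1$. Related theories with noise are in [GRC, BGC]. All these derivations are heuristic.

**Theorems.** For annihilating random walks without forces, Bramson and Lebowitz [BL] proved matching upper and lower bounds on the density, of order $t^{-1/4}$ on $\mathbb Z$.

For (1), van Meurs, Peletier and Požár [MPP] proved well-posedness and a continuum limit at $\lambda=1$. Van Meurs [M] extended well-posedness to all $\lambda>0$ and the continuum limit to $\lambda<2$. Later work treats regularity of trajectories [JM] and well-posedness with noise [MT]. Decay for the continuum equation with integrable data is studied in [BKM].

These continuum limits describe the *signed* density, which vanishes in the limit for random charges. They do not count particles. I know of no earlier rigorous decay rate for (1) with random data, for any $\lambda>1/2$.

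### The new result

For $t\ge2$ put
$$M(t)=\begin{cases}t^{1/(1+2\lambda)},&1/2<\lambda<2,\\ (t\log t)^{1/5},&\lambda=2,\\ t^{1/(3+\lambda)},&\lambda>2.\end{cases}$$

**Theorem.** *Let $\lambda>1/2$. There are $c,C,\delta>0$, depending only on $\lambda$, such that the following hold for all $N$ and all $t\ge2$.*

**(a) Decay.** *In case (I),*
$$c\Big(\frac N{M(t)}+\sqrt N\Big)\le \mathbb E N_t\le C\Big(\frac N{M(t)}+\sqrt N\Big).$$
*In case (II) the upper bound always holds, and the lower bound holds if $N\ge CM(t)^2$.*

**(b) Segregation.** *In both cases, $\mathbb E Q_t\le Ct^{-\delta}N/M(t)$ if $N\ge M(t)^2$.*

So in large systems the density has order exactly $1/M(t)$, and single-species domains contain a diverging number of particles on average. Rutenberg's exponents are correct. The logarithm expected at $\lambda=1$, the case of dislocations in a slip plane, is absent. One appears at $\lambda=2$ instead. We do not treat $\lambda\le1/2$, and we do not claim that $M(t)\mathbb EN_t/N$ converges.

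### Method

We use the key idea of [M], which builds on [FIM, MPP]. After integration in space, the particle system obeys a comparison principle that survives collisions, so it can be controlled by well-shaped barriers. In [M] this gives a continuum limit. We use it at the particle level, in three ways.

1. Comparison with a barrier of optimal speed gives the lower bound (§3).
2. Comparison of the solution with a deformed copy of itself shows that equal charges spread out (§4). This is a discrete, localized two-point argument in the spirit of [IL, KNV, BCCI].
3. Comparison with a perturbed system *having the same law* shows that opposite charges rarely stay close (§5).

The third step addresses a general obstacle. Unstable equilibria, here the alternating lattice, usually restrict rigorous coarsening estimates to one direction, as in [KO]. We derive a stability inequality from a positive solution of the linearized equation. The use of such an inequality to count interfaces is inspired by [CSV].

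### Notation

Constants $c,C>0$ depend only on $\lambda$, and $\asymp$ means equality up to such constants. Fix $\gamma$ with $\frac12<\gamma<\min(1,\lambda)$. Put
$$K(z)=\lambda|z|^{-1-\lambda},\qquad S(u)=\sum_{1\le k\le u}k^{1-\lambda},\qquad \Lambda(u)=u^{\lambda-1}S(u)\quad(u\ge1).$$
Then $S(u)\asymp u^{2-\lambda}$, $\log 2u$ or $1$ according as $\lambda<2$, $\lambda=2$ or $\lambda>2$. Hence, for $1\le u\le v$,
$$S(2u)\le CS(u),\quad u^{2-\lambda}\le CS(u),\quad \frac{S(v)}{v^{3/2}}\le C\frac{S(u)}{u^{3/2}},\quad \Lambda(v)\le C\Big(\frac vu\Big)^{\lambda\vee1}\Lambda(u). \tag{2}$$
We write $M=M(t)$ and $L=M^2$. The function $M$ is chosen so that
$$t\asymp L^{1+\lambda}/\Lambda(M)=M^{3+\lambda}/S(M). \tag{3}$$

## 2. Heights and comparison

We quote one result about the dynamics, applied with $f(x)=\operatorname{sgn}(x)|x|^{-\lambda}$ and rescaled time.

**Well-posedness** ([M, Theorem 2.7 and Corollary 2.8]). *For distinct initial positions, (1) has a global solution, unique up to relabelling. Trajectories are continuous, and $C^1$ away from finitely many collision times. Particles that meet at a point have alternating charges. If their number is even, all are removed; otherwise one with the majority charge survives. Up to relabelling, trajectories depend continuously on the initial positions.*

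The last statement ensures that the quantities we integrate below are measurable.

A *profile* is a function $h:\mathbb R\to\mathbb Z$ with finitely many jumps, each of size $\pm1$. Inequalities between profiles are understood almost everywhere. A jump at $x_i$ is a particle, with charge and *level*
$$b_i=h(x_i+)-h(x_i-),\qquad a_i=\tfrac12\big(h(x_i+)+h(x_i-)\big).$$
Neighbours have the same level if and only if their charges are opposite. The field at a particle is
$$F[h](x_i):=\sum_{j\ne i}b_j\frac{\operatorname{sgn}(x_i-x_j)}{|x_i-x_j|^\lambda}=-\,\mathrm{pv}\!\int (h(y)-a_i)\,K(y-x_i)\,dy. \tag{4}$$
To check the identity, write $h-a_i$ as a sum of steps and use $\int_r^\infty K=r^{-\lambda}$. It has the following consequence.

**(Mon)** If $h\le w$ and both have a particle of the same level at $x$, then the charges agree and $F[h](x)\ge F[w](x)$.

A *motion* is a family of profiles, continuous in time in $L^1_{\rm loc}$, with the following property. Time can be divided into finitely many intervals $[\tau_j,\tau_{j+1})$ on which the particles keep their charges and levels and follow continuous trajectories, $C^1$ in the interior. A motion is a *subsolution* if $b_i\dot x_i\ge F[h](x_i)$ for all particles, and a *supersolution* if the reverse inequalities hold.

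A solution of (1) gives the motion
$$h(t,x)=\sum_i b_i\mathbf 1_{x>x_i(t)},$$
which is both. Colliding particles share one level, so a survivor keeps its level. We also call $h$ plus an integer a solution. Solutions are preserved by translations, by $h\mapsto-h$, and by the scaling $h(R^{1+\lambda}t,Rx)$.

For $r>0$, write $h\prec_r w$ if $h(\cdot+z)\le w$ for all $|z|\le r$.

**Lemma 1 (comparison).** *If $h$ is a subsolution, $w$ is a supersolution and $h\prec_r w$ initially, then $h\prec_r w$ at all later times.*

*Proof.* Let $\varrho\in[0,\infty]$ be the least distance between a particle of $h$ and a particle of $w$ of the same level. The particles of level $a$ are the boundary points of $\{h>a\}$ and $\{w>a\}$. Hence $h\prec_r w$ if and only if $h\le w$ and $\varrho\ge r$.

Work on an interval $[\tau_j,\tau_{j+1})$ of a common partition. As long as $\varrho>0$, these boundary points keep their order, so $h\le w$ persists. Suppose that $\varrho$ is attained by a particle $x$ of $h$ and a particle $y$ of $w$. Then $h(\cdot+x-y)\le w$. By (Mon), the two particles have the same charge $b$, and $F[h](x)\ge F[w](y)$.

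The point $y$ lies on the lower side of the jump at $x$, so $\varrho=b(x-y)$. Moreover,
$$b(\dot x-\dot y)\ge F[h](x)-F[w](y)\ge0.$$
Thus $\varrho$ is nondecreasing on the interval. The relation $\prec_r$ passes to time $\tau_{j+1}$ by continuity in $L^1_{\rm loc}$. ∎

## 3. Barriers and the lower bound

**Lemma 2.** *Let $\mu\ge1$ and $R>0$. Let $h$ be a solution with $h(0,x)\le\mu(|x|/R-3)_+^\gamma$. Then*
$$h(s,x)\le3\mu(|x|/R)^\gamma\,\mathbf 1_{|x|\ge R}\qquad\text{for }0\le s\le cR^{1+\lambda}/\Lambda(\mu).$$

*Proof.* By scaling, take $R=1$. Put
$$y_k=\tfrac12\big((k/\mu)^{1/2}+(k/\mu)^{1/\gamma}\big),\qquad k\ge0.$$
Fix a positive integer $n\ge\sup h(0)$. For $s\le1/V$, let $w(s)$ be the even profile that vanishes near $0$ and whose particles in $(0,\infty)$ are positive charges at $2-Vs+y_k$, $0\le k\le n$. The speed $V$ is chosen below.

Since $\frac12(k/\mu)^{1/\gamma}\le y_k\le\frac12+(k/\mu)^{1/\gamma}$, we have
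$$w(0,x)\ge\min\{n,\mu(|x|-\tfrac52)_+^\gamma\},\qquad w(s,x)\le3\mu|x|^\gamma\mathbf 1_{|x|\ge1}.$$
In particular $h(0)\prec_{1/2}w(0)$. All particles of $w$ have $b\dot x=-V$. By Lemma 1 it suffices to show that $-F[w]\le C\Lambda(\mu)$ at every particle, and then take $V=C\Lambda(\mu)$.

By symmetry, consider the $k$th positive particle. Put $p_j=y_{k+j}-y_k$ and $q_j=y_k-y_{k-j}$. Then
$$-F[w]\le\sum_{1\le j\le k/2}(p_j^{-\lambda}-q_j^{-\lambda})+\sum_{j>k/2}p_j^{-\lambda}+\Big(1+\sum_{j\ge1}y_j^{-\lambda}\Big),$$
where the last term bounds the effect of the negative particles.

For $j>k/2$ we have $p_j\ge cy_j$. Since $\lambda>\gamma$, the last two terms are at most
$$C\sum_{1\le j\le\mu}(\mu/j)^{\lambda/2}+C\sum_{j>\mu}(\mu/j)^{\lambda/\gamma}\le C\Lambda(\mu).$$

For $1\le j\le k/2$, put $u=\min(k,\mu)$. Then
$$p_j,q_j\ge cj(\mu u)^{-1/2},\qquad q_j-p_j\le Cj^2\mu^{-1/2}k^{-3/2},$$
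where the second bound uses the convexity of $k^{1/\gamma}$. By the mean value theorem and (2), the first sum is at most
$$C(\mu u)^{(1+\lambda)/2}\mu^{-1/2}k^{-3/2}S(k)\le C\mu^{\lambda/2}u^{\lambda/2-1}S(u)\le C\Lambda(\mu).$$
The last step holds because $u^{\lambda/2-1}S(u)$ is comparable to an increasing function: $u^{|1-\lambda/2|}$ if $\lambda\neq2$, and $\log 2u$ if $\lambda=2$. ∎

We need two facts about the random initial profile. For $x_0\in\mathbb R$, $r\ge1$ and $p\ge2$,
$$\mathbb E\sup_{|x-x_0|\le r}|h(0,x)-h(0,x_0)|^p\le C_pr^{p/2}. \tag{5}$$
If in addition $[x_0,x_0+r]\subset[0,N]$ and $r\le N/2$, then
$$\mathbb E|h(0,x_0+r)-h(0,x_0)|\ge c\sqrt r. \tag{6}$$

In case (I), condition on the positions. The increments form a simple random walk with a binomial number of steps, so both bounds follow from the inequalities of Doob and Khintchine.

In case (II), realize the configuration as $N/2$ pairs of independent uniform points with charges $(\epsilon_i,-\epsilon_i)$, where the $\epsilon_i$ are independent fair signs. Then $h(0)$ is a sum of two profiles, each with independent charges, which gives (5). The increment in (6) is a sum of independent signs, one for each pair with exactly one point in the interval. The number of such pairs is binomial with mean $r(1-r/N)\ge r/2$, which gives (6).

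**Proposition 3.** *For each $x_0\in\mathbb R$ and $t\ge2$ there is a random variable $H\ge1$, with $\mathbb EH^p\le C_p$ for all $p$ uniformly in $x_0,t,N$, such that for all $s\le t$:*

1. *$|h(s,x)-h(0,x_0)|\le HM(1+|x-x_0|/L)^\gamma$ for all $x$;*
2. *if $\operatorname{dist}(x_0,[0,N])>HL$, then $h(s)$ has no particle in $(x_0-L,x_0+L)$.*

*Proof.* Translate in space and height so that $x_0=0$ and $h(0,0)=0$. Let $H_0\ge1$ be the least number such that
$$|h(0,x)|\le H_0M(1+|x|/L)^\gamma\quad\text{for all }x.$$
Apply (5) with $r=2^jL$ and sum over $j\ge0$. Since $\gamma>1/2$, this gives $\mathbb EH_0^p\le C_p$.

For $\kappa\ge1$ put $R=\kappa L$ and $\mu=H_0\kappa^\gamma M$. Then $|h(0,x)|\le\mu(1+|x|/R)^\gamma$. By (2), (3) and $\gamma(\lambda\vee1)\le\lambda$,
$$R^{1+\lambda}/\Lambda(5\mu)\ge c\,\kappa H_0^{-(\lambda\vee1)}\,t.$$
Take $\kappa=CH_0^{\lambda\vee1}$ with $C$ so large that Lemma 2, with parameters $R$ and $5\mu$, applies up to time $t$.

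Applying it to $\pm h-\lceil4\mu\rceil$ gives $|h(s,x)|\le20\mu(1+|x|/L)^\gamma$. If $h(0)$ vanishes on $[-4R,4R]$, then $|h(0,x)|\le5\mu(|x|/R-3)_+^\gamma$. In that case the lemma applies to $\pm h$, and $h(s)$ vanishes on $(-R,R)$. So $H=20\kappa H_0$ has both properties. ∎

**Proof of the lower bounds in (a).** Let $r=BL$, where $B$ is a large constant, and suppose that $N\ge2r$. If $[x,x+r]\subset[0,N]$, then (6) and Proposition 3 at the two endpoints give
$$\mathbb E|h(t,x+r)-h(t,x)|\ge c\sqrt B\,M-CM\ge M.$$
Hence $[x,x+r)$ contains at least $M$ particles on average. Summing over $\lfloor N/r\rfloor$ disjoint intervals gives $\mathbb EN_t\ge cN/M$, and here $N/M\ge\sqrt N$.

If $N<2r$, then $N/M\le C\sqrt N$. In case (I), conservation of charge gives $\mathbb EN_t\ge\mathbb E|\sum_i b_i|\ge c\sqrt N$. ∎

## 4. Equal charges spread out

The next estimate is deterministic and assumes nothing about the initial spacing.

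**Proposition 4.** *Let $\mu\ge1$, and let $h$ be a solution with $|h(s,x)|\le\mu(1+|x|)^\gamma$ for $0\le s\le t$. At time $t$, any two particles in $[-\frac12,\frac12]$ with different levels are at distance at least*
$$c\min\Big\{\big(tS(\mu)/\mu^2\big)^{1/(1+\lambda)},\ 1/\mu\Big\}.$$

*Proof.* **Step 1: a localized minimal gap.** Let $\eta(y)=(1-y^2)_+$, and let $T_u$ be the flow of this vector field. Thus $T_u(\tanh\zeta)=\tanh(\zeta+u)$, and $T_u$ is the identity outside $(-1,1)$. Since $\eta$ is 2-Lipschitz,
$$\frac{|T_uy-T_uy'|}{|y-y'|}\in[e^{-2|u|},e^{2|u|}],\qquad\frac{\eta(T_uy)}{\eta(y)}\in[e^{-2|u|},e^{2|u|}], \tag{7}$$
the second for $|y|<1$. Put $D(y,y')=|\operatorname{artanh}y-\operatorname{artanh}y'|$ if both points lie in $(-1,1)$, and $D=\infty$ otherwise.

Define
$$d(0)=0,\qquad d(l)=4l-3+(l^{3/2}-1)\mu^{-1/2}\quad(l\ge1).$$
Then $d(1)=1$, $d(2)\ge5$ and $d(l)\ge l$. The increments of $d$ on $[0,8\mu]$ lie in $[1,9]$. Also,
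$$d(m+k)+d(m-k)-2d(m)\ge\frac{k^2}{2\sqrt{m\mu}}\qquad(1\le k\le m). \tag{8}$$

Let
$$g(s)=\min_{a_i\ne a_j}\frac{D(x_i(s),x_j(s))}{d(|a_i-a_j|)}\in(0,\infty].$$
Between collisions $g$ is continuous, and locally Lipschitz where it is finite. At collisions it can only jump up.

We will prove the following for a small constant $\varepsilon=\varepsilon(\lambda)$. At a non-collision time with $g\le\varepsilon/\mu$, every minimizing pair $x<x'$, with level difference $m$, satisfies
$$\frac{d}{ds}D(x,x')\ge c\,g^{-\lambda}\frac{S(m)}{\sqrt{m\mu}}. \tag{9}$$

This suffices. Indeed, $|h|\le2\mu$ on $(-1,1)$, so $m\le4\mu$. Divide (9) by $d(m)\le9m$ and use (2). This gives $\dot g\ge cg^{-\lambda}S(\mu)/\mu^2$ almost everywhere on $\{g\le\varepsilon/\mu\}$. Integrating proves the proposition, because $D$ is comparable to Euclidean distance on $[-\frac12,\frac12]$.

In the rest of the proof, $c$ and $C$ do not depend on $\varepsilon$.

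**Step 2: the minimizing pair.** Replacing $h$ by $-h$ if necessary, let $x$ and $x'$ have levels $a$ and $a'=a+m$. Both particles are positive. For example, if $x$ were negative, there would be another particle of level $a$ in $(x,x')$, contradicting minimality.

Put $\Delta=gd(m)$, $\xi=x'-x$ and $\eta_0=\eta(x)$. Then
$$x'=T_\Delta x,\qquad\Delta\le9\varepsilon m/\mu\le36\varepsilon,\qquad\xi\asymp\eta_0\Delta\asymp\eta_0gm.$$
For integers $l\ge1$ and $0\le u\le gd(l)$ we have, for almost every $y$,
$$|h(T_uy)-h(y)|\le l. \tag{10}$$
Otherwise $(y,T_uy)$ would contain two particles whose levels differ by $l$, contradicting the definition of $g$.

At each of $x$ and $x'$, split the integral in (4) as $F_{\rm near}+F_{\rm far}$, according to whether $y$ is within distance $\xi$ of the particle. Then
$$\frac d{ds}D(x,x')=\Big[\frac{F_{\rm near}(x')}{\eta(x')}-\frac{F_{\rm near}(x)}{\eta(x)}\Big]+\Big[\frac{F_{\rm far}(x')}{\eta(x')}-\frac{F_{\rm far}(x)}{\eta(x)}\Big]. \tag{11}$$
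Set
$$\Gamma=(\eta_0g)^{-\lambda}S(m)/\sqrt{m\mu}.$$
Since $\eta_0\le1$, it suffices to bound (11) below by $c\Gamma/\eta_0$.

**Step 3: the near part.** For $|k|\le m$ let $y_k=T_{gd(m+k)}x$, so that $y_0=x'$ and $y_{-m}=x$. If $k>-m$, no particle of level $a'+k$ lies in $(x,y_k)$. Hence
$$h\le a'+k-\tfrac12\quad\text{on }(x,y_k). \tag{12}$$

For $1\le k\le m$ put $p_k=y_k-x'$ and $q_k=x'-y_{-k}$. Both are comparable to $\eta_0gk$. The expansion $T_ux'=x'+u\eta(x')+O(u^2\eta_0)$ and (8) give
$$p_k-q_k\ge\eta_0gk^2\Big(\frac c{\sqrt{m\mu}}-Cg\Big)\ge\frac{c\,\eta_0gk^2}{2\sqrt{m\mu}}. \tag{13}$$
The last step holds for small $\varepsilon$, because $g\le\varepsilon/\mu\le2\varepsilon/\sqrt{m\mu}$.

For almost every $z\in(0,\xi)$, (12) gives
$$h(x'+z)-a'\le\tfrac12+\#\{k:p_k<z\},\qquad h(x'-z)-a'\le-\tfrac12-\#\{k:q_k<z\}.$$
Here we used $p_m\ge q_m=\xi$. Adding the two bounds and integrating against $K$ yields
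$$F_{\rm near}(x')\ge\sum_{k=1}^m\int_{q_k}^{\min(p_k,\xi)}K(z)\,dz\ge0.$$
The same argument for the profile $-h(-\,\cdot)$ gives $F_{\rm near}(x)\le0$.

If $k\le m/2$, then $\xi-q_k\ge c\eta_0gm\ge c\eta_0gk^2/\sqrt{m\mu}$. Together with (13), this shows that for $m\ge2$,
$$F_{\rm near}(x')\ge c\sum_{1\le k\le m/2}(\eta_0gk)^{-1-\lambda}\,\frac{\eta_0gk^2}{\sqrt{m\mu}}\ge c\Gamma. \tag{14}$$

**Step 4: the far part.** Write $T=T_\Delta$ and
$$G(y)=h(y)+m-h(Ty),\qquad\widetilde K(y)=K(Ty-Tx)\,T'(y)\,\mathbf 1_{|Ty-Tx|>\xi}.$$
By (10), $G\ge0$ on $\mathbb R$. Substitute $y\mapsto Ty$ in $F_{\rm far}(x')$. The second bracket of (11) becomes
$$\frac1{\eta(x')}\int G\widetilde K\,dy-\int(h(y)-a)J(y)\,dy,\qquad J(y)=\frac{\widetilde K(y)}{\eta(x')}-\frac{K(y-x)\mathbf 1_{|y-x|>\xi}}{\eta(x)}. \tag{15}$$

Let $z=y-x$. By (7):

* $J=0$ for $|z|<e^{-2\Delta}\xi$;
* $|J|\le C\Delta K(z)/\eta_0$ for $|z|>e^{2\Delta}\xi$;
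* $|J|\le C\xi^{-1-\lambda}/\eta_0$ on the remaining set, which has measure at most $C\Delta\xi$.

For $\xi/2\le|z|\le\eta_0/4$ we have $D(x,x+z)\le2|z|/\eta_0$. So (10) and the bound on $h$ give
$$|h(x+z)-a|\le C\min\{m|z|/\xi,\ \mu\}\le C(m\mu|z|/\xi)^{1/2}.$$
For $|z|>\eta_0/4$ we have $|h(x+z)-a|\le C\mu(|z|/\eta_0)^\gamma$. Since $\lambda>\gamma>1/2$, these bounds yield
$$\int|h-a|\,|J|\le\frac{C\Delta}{\eta_0}\Big(\sqrt{m\mu}\,\xi^{-\lambda}+\mu\eta_0^{-\lambda}\Big).$$
Now $\mu\eta_0^{-\lambda}\le C\mu\Delta^{\lambda}\xi^{-\lambda}\le C\mu\Delta^{1/2}\xi^{-\lambda}\le C\sqrt{m\mu}\,\xi^{-\lambda}$. Using $\Delta\le9\varepsilon m/\mu$ and (2), we obtain
$$\int|h-a|\,|J|\le\frac{C\varepsilon}{\eta_0}(\eta_0g)^{-\lambda}\frac{m^{2-\lambda}}{\sqrt{m\mu}}\le\frac{C\varepsilon\Gamma}{\eta_0}. \tag{16}$$

It remains to find a positive term when $m=1$. In that case $3\Delta\le gd(2)$, so (10) gives
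$$G(y)+G(Ty)+G(T^2y)=3-\big(h(T_{3\Delta}y)-h(y)\big)\ge1.$$
Hence the integral of $G$ over $(T_{2\Delta}x,T_{5\Delta}x)$ is at least $c\xi$. On this interval $\xi<Ty-Tx\le C\xi$, so $\widetilde K\ge c\xi^{-1-\lambda}$. Therefore
$$\int G\widetilde K\ge c\xi^{-\lambda}\ge c\Gamma\qquad(m=1). \tag{17}$$

Use (14) if $m\ge2$ and (17) if $m=1$. With (15) and (16), the right side of (11) is at least $(c-C\varepsilon)\Gamma/\eta_0$. For small $\varepsilon$ this proves (9). ∎

We return to the random system. Let $P_t$ be the number of neighbouring pairs with equal charges. Let $X_t$ be the largest distance from $[0,N]$ reached by any particle up to time $t$.

**Corollary 5.** *If $t\ge2$ and $N\ge L$, then $\mathbb EP_t\le CN/M$ and $\mathbb EX_t\le CL$.*

*Proof.* Cover $\mathbb R$ by the boxes $[kL-L/2,\,kL+L/2]$, $k\in\mathbb Z$. Let $H_k$ be the variable of Proposition 3 at $x_0=kL$, and put $u_k=\operatorname{dist}(kL,[0,N])/L$. Box $k$ is visited up to time $t$ only if $u_k\le H_k$. Hence
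$$\mathbb EX_t\le L\Big(1+\sum_ku_k\,\mathbb P(H_k\ge u_k)\Big)\le CL.$$

Apply Proposition 4 to $h(L^{1+\lambda}s,\,kL+Lx)-h(0,kL)$ with $\mu=H_kM$. By (3), the rescaled final time is comparable to $M^{1-\lambda}/S(M)$. Neighbours with equal charges have different levels. In box $k$ they are therefore at distance at least $cL/(H_k^2M)$.

At most one neighbouring pair straddles the right endpoint of each box. Thus
$$\mathbb EP_t\le\sum_k\mathbb E\big[(1+CH_k^2M)\mathbf 1_{u_k\le H_k}\big]\le CM\sum_k(1+u_k)^{-2}\le CMN/L=CN/M.\qquad∎$$

## 5. Opposite charges rarely stay close

Close pairs of opposite charges amplify perturbations. We construct a monotone perturbation that preserves the law of the system, so that its mean size cannot grow.

Let $Q_s^\ell$ be the number of neighbouring pairs at time $s$ with opposite charges and distance at most $\ell$.

**Proposition 6.** *Let $t,\ell>0$ and $A\ge1$. Let $I$ be a bounded open interval, and let $\mathcal E$ be the event that some particle lies outside $I$ at some time in $[0,t]$. Then*
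$$\frac2t\int_{t/2}^t\mathbb EQ^\ell_s\,ds\le\frac{C\ell^{1+\lambda}\log(1+A)}t\,\mathbb EN_{t/2}+\frac{|I|}A+N\,\mathbb P(\mathcal E).$$

*Proof.* **Step 1: the coupling.** Let $\sigma$ range over $\{1/2,1/3,\dots\}$. Replace each initial position $x_i$ by $x_i^\sigma=x_i-b_i\sigma$ modulo $N$. This preserves the law of the configuration.

Let $W^\sigma$ be the number of particles that wrap around an endpoint of $[0,N]$. Then $\mathbb EW^\sigma=\sigma$. Let $h^\sigma$ be the solution on $\mathbb R$ with
$$h^\sigma(0,x)=W^\sigma+\sum_ib_i\mathbf 1_{x>x_i^\sigma}.$$

Let $|z|\le\sigma$. If particle $i$ does not wrap, then $b_i\mathbf 1_{x+z>x_i}\le b_i\mathbf 1_{x>x_i^\sigma}$. If it wraps, the inequality holds after adding $1$ to the right side. So $h(0)\prec_\sigma h^\sigma(0)$, and Lemma 1 gives
$$h(s)\prec_\sigma h^\sigma(s)\qquad\text{for all }s\ge0. \tag{18}$$

The process $h^\sigma-W^\sigma$ has the same law as $h$. Therefore $\mathbb E\int_I(h^\sigma-h)(s,x)\,dx=\sigma|I|$. By Fatou's lemma,
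$$Z(s):=\liminf_{\sigma\to0}\frac1\sigma\int_I(h^\sigma-h)(s,x)\,dx\qquad\text{satisfies}\qquad\mathbb EZ(s)\le|I|. \tag{19}$$

**Step 2: the response of a particle.** Fix a realization. For a particle $i$ of $h(s)$, let $\psi_i(s)$ be the supremum of all $\varphi\ge0$ with the following property: for all small $\sigma$, we have $h^\sigma(s)>a_i$ on the segment between $x_i(s)$ and $x_i(s)-b_i\sigma\varphi$.

For small $\sigma$ these segments are disjoint, and $h(s)=a_i-\frac12$ on the $i$th one. So (18) gives
$$\psi_i(s)\in[1,\infty],\qquad\sum_{i:\,x_i(s)\in I}\psi_i(s)\le Z(s). \tag{20}$$

We will use the following observation twice.

**(Disp)** Suppose that $0\le\varphi_i<\psi_i(s)$ for all $i$. Let $h_{\sigma\varphi}$ be $h(s)$ with each particle displaced by $-b_i\sigma\varphi_i$. Then for all small $\sigma$ there is $r>0$ with $h_{\sigma\varphi}\prec_r h^\sigma(s)$.

To see this, choose $\theta>0$ with $\varphi_i+\theta<\psi_i(s)$ for all $i$. For small $\sigma$ and $|z|\le\sigma\theta$ we have $h_{\sigma\varphi}(\cdot+z)\le h_{\sigma(\varphi+\theta)}\le h^\sigma(s)$.

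Define
$$\beta(u)=\log\frac{(1+A)u}{u+A},\qquad\Phi(s)=\sum_i\beta(\psi_i(s)).$$
The function $\beta$ is increasing and concave on $(0,\infty)$. It satisfies $\beta(1)=0$, $\beta(\infty)=\log(1+A)$ and $u\beta'(u)=A/(u+A)$. Thus every term of $\Phi$ lies in $[0,\log(1+A)]$.

**Step 3: growth between collisions.** Suppose that $h$ has no collision in $(s_1,s_2]$. Choose $0<\varphi_i(s_1)<\psi_i(s_1)$, and start (1) at time $s_1$ from the displaced configuration in (Disp).

By smooth dependence on initial data, its particles at time $s\in[s_1,s_2]$ are at $x_i(s)-b_i\sigma\varphi_i(s)+o(\sigma)$. Here $\varphi$ solves the linearized equation
$$\dot\varphi_i=\sum_{j\ne i}K(x_i-x_j)\,(\varphi_j-b_ib_j\varphi_i).$$
The off-diagonal coefficients are positive, so $\varphi_i(s)>0$. By (Disp) and Lemma 1, $\varphi_i(s)\le\psi_i(s)$ on $[s_1,s_2]$.

Write $K_{ij}=K(x_i-x_j)$ and $\beta_i'=\beta'(\varphi_i)$. Then
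$$\frac d{ds}\sum_i\beta(\varphi_i)=\sum_{\substack{i<j\\b_i=b_j}}K_{ij}(\beta_i'-\beta_j')(\varphi_j-\varphi_i)+\sum_{\substack{i<j\\b_i\ne b_j}}K_{ij}(\beta_i'+\beta_j')(\varphi_i+\varphi_j).$$
Every term is nonnegative, by concavity in the first sum.

A pair counted by $Q_s^\ell$ contributes at least $K(\ell)/2$ if its left particle has $\varphi_i\le A$. By (20), at most $Z(s)/A+N\mathbf 1_{\mathcal E}$ particles have $\varphi_i>A$. Integrate, and let $\varphi_i(s_1)\uparrow\psi_i(s_1)$. We obtain
$$\Phi(s_2)-\Phi(s_1)\ge\frac{K(\ell)}2\int_{s_1}^{s_2}\Big(Q_s^\ell-\frac{Z(s)}A-N\mathbf 1_{\mathcal E}\Big)_+ds. \tag{21}$$

**Step 4: loss at collisions.** Let $\tau$ be a collision time, and let $i$ be a particle that takes part in no collision at $\tau$. We claim that
$$\psi_i(\tau)\ge\limsup_{s\uparrow\tau}\psi_i(s). \tag{22}$$

Near time $\tau$, particle $i$ stays at distance at least $2r_0>0$ from all other particles. Put $C_*=NK(r_0)$. Fix $s<\tau$ close to $\tau$, and $0<\varphi<\psi_i(s)$. For $u\in[s,\tau]$, let $\tilde h(u)$ be $h(u)$ with particle $i$ alone moved, to
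$$\tilde x_i(u)=x_i(u)-b_i\sigma\varphi e^{-C_*(u-s)}.$$

For small $\sigma$ this is a subsolution. For $j\ne i$, we have $b_j\dot x_j=F[h](x_j)\ge F[\tilde h](x_j)$ by (Mon), since $\tilde h\ge h$. For particle $i$, the field of the others is $C_*$-Lipschitz near $x_i$, so
$$b_i\dot{\tilde x}_i=F[h](x_i)+C_*|\tilde x_i-x_i|\ge F[\tilde h](\tilde x_i).$$
By (Disp) and Lemma 1, $\tilde h(\tau)\le h^\sigma(\tau)$. Hence $\psi_i(\tau)\ge\varphi e^{-C_*(\tau-s)}$, which proves (22).

So at time $\tau$, the function $\Phi$ loses at most $\log(1+A)$ per colliding particle. Every collision removes at least two thirds of its participants. The total loss during $(t/2,t]$ is therefore at most $\frac32N_{t/2}\log(1+A)$.

**Step 5: summation.** We have $\Phi(t/2)\ge0$ and $\Phi(t)\le N_{t/2}\log(1+A)$. Summing (21) over the intervals between collisions gives
$$\frac{K(\ell)}2\int_{t/2}^t\Big(Q_s^\ell-\frac{Z(s)}A-N\mathbf 1_{\mathcal E}\Big)_+ds\le\frac52N_{t/2}\log(1+A).$$
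Take expectations and use (19). ∎

## 6. The upper bound and segregation

Let $\rho(t)=\mathbb EN_t/N$. Suppose first that $t\ge2$ and $N\ge L=M^2$.

Deleting entries from a sequence of signs cannot increase its number of sign changes. So $Q_s$ is nonincreasing in $s$. Up to time $t$, all particles lie in an interval of length $N+2X_t$. Hence
$$Q_t\le Q_s\le Q_s^\ell+(N+2X_t)/\ell\qquad(s\le t).$$

Average over $s\in[t/2,t]$, and apply Proposition 6 with
$$I=(-M^2N,\ N+M^2N),\qquad A=M^4.$$
Corollary 5 gives $\mathbb EX_t\le CN$, so $\mathbb P(\mathcal E)\le CM^{-2}$ by Markov's inequality. Thus, for every $\ell>0$,
$$\frac{\mathbb EQ_t}N\le\frac C\ell+\frac C{M^2}+C\,\frac{\ell^{1+\lambda}\log t}t\,\rho(t/2). \tag{23}$$
By (2) and (3),
$$M^{1+\lambda}/t\asymp S(M)/M^2\le CM^{-1/2}. \tag{24}$$

**Upper bound in (a).** We have $N_t\le1+P_t+Q_t$. Corollary 5 and (23) with $\ell=M$ give
$$\rho(t)\le\frac CM+CM^{-1/2}(\log t)\,\rho(t/2).$$
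Put $v(t)=M(t)\rho(t)$. We have $M(t)\le CM(t/2)$ for $t\ge4$, and $M^{-1/2}\log t\to0$. So there is $t_0=t_0(\lambda)\ge4$ such that
$$v(t)\le C+\tfrac12v(t/2)\qquad\text{whenever }t\ge t_0\text{ and }M(t)^2\le N.$$
On $[2,t_0]$ we have $v\le M(t_0)$. Iterating gives $\mathbb EN_t\le CN/M(t)$ whenever $M(t)^2\le N$.

Now let $M(t)^2>N$. If $N\ge M(2)^2$, choose $t'\in[2,t)$ with $M(t')^2=N$. Then $\mathbb EN_t\le\mathbb EN_{t'}\le C\sqrt N$. If $N<M(2)^2$, the bound is trivial. This completes the proof of (a).

**Proof of (b).** By (a), $\rho(t/2)\le C/M$; for $t<4$ this is trivial. Take $\ell=M^{1+\alpha}$ in (23), with $\alpha=1/(4(2+\lambda))$. By (24),
$$\frac{\mathbb EQ_t}N\le\frac CM\Big(M^{-\alpha}+M^{-1}+M^{-1/4}\log t\Big)\le\frac{Ct^{-\delta}}M$$
for some $\delta=\delta(\lambda)>0$. ∎

## References

[BCCI] G. Barles, E. Chasseigne, A. Ciomaga, C. Imbert, *Lipschitz regularity of solutions for mixed integro-differential equations*, J. Differential Equations 252 (2012).

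[BGC] S. F. Burlatsky, V. V. Ginzburg, N. A. Clark, *Scaling model of annihilation-diffusion kinetics for charged particles with long-range interactions*, arXiv:cond-mat/9606178.

[BKM] P. Biler, G. Karch, R. Monneau, *Nonlinear diffusion of dislocation density and self-similar solutions*, Comm. Math. Phys. 294 (2010).

[BL] M. Bramson, J. L. Lebowitz, *Asymptotic behavior of densities for two-particle annihilating random walks*, J. Stat. Phys. 62 (1991).

[CSV] E. Cinti, J. Serra, E. Valdinoci, *Quantitative flatness results and BV-estimates for stable nonlocal minimal surfaces*, J. Differential Geom. 112 (2019).

[FIM] N. Forcadel, C. Imbert, R. Monneau, *Homogenization of some particle systems with two-body interactions and of the dislocation dynamics*, Discrete Contin. Dyn. Syst. 23 (2009).

[GRC] V. V. Ginzburg, L. Radzihovsky, N. A. Clark, *Self-consistent model of annihilation-diffusion reaction with long-range interactions*, arXiv:cond-mat/9605135.

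[IK] I. Ispolatov, P. L. Krapivsky, *Annihilation of charged particles*, Phys. Rev. E 53 (1996), 3154; arXiv:cond-mat/9509151.

[IL] H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990).

[JM] T. G. de Jong, P. van Meurs, *Hölder regularity for the trajectories of generalized charged particles in 1D*, arXiv:2311.08739.

[KNV] A. Kiselev, F. Nazarov, A. Volberg, *Global well-posedness for the critical 2D dissipative quasi-geostrophic equation*, Invent. Math. 167 (2007).

[KO] R. V. Kohn, F. Otto, *Upper bounds on coarsening rates*, Comm. Math. Phys. 229 (2002).

[M] P. van Meurs, *Discrete-to-continuum limits of interacting particle systems in one dimension with collisions*, arXiv:2306.04215.

[MPP] P. van Meurs, M. A. Peletier, N. Požár, *Discrete-to-continuum convergence of charged particles in 1D with annihilation*, Arch. Ration. Mech. Anal. 246 (2022); arXiv:2009.05180.

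[MT] P. van Meurs, Y. Tardy, *Strong well-posedness of a singular SDE for signed Coulomb particles*, arXiv:2605.16788.

[R] A. D. Rutenberg, *Reaction zones and quenched charged-particle systems with long-range interactions*, arXiv:cond-mat/9804319.
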